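\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sP}{\mathcal P}
\newcommand{\sV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\title{Explicit monads for rational surfaces of degree 12\\
in the projective fourspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
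\noindent
We construct a new family of smooth rational surfaces of degree $12$ and
sectional genus $13$ in $\PP^4$. Their first adjoint surface is the plane
blown up in eleven general points. The monads are given by a closed formula,
and the proof uses no computer. We also show that this family and the family
of Abo and Schreyer are rational over $\Q$.
\end{abstract}

\section{Introduction}

Ellingsrud and Peskine \cite{ep} proved Hartshorne's conjecture that smooth
rational surfaces in $\PP^4$ have bounded degree. The largest degree known to
occur is $12$. Abo and Schreyer \cite{as} found the first family of that
degree, with sectional genus $\pi=13$, and Abo and Ranestad \cite{abo,ar}
raised the number of such families to five. These results rest on computer
calculations over finite fields, followed by a lift to an unspecified number
field. We construct a further family, directly over $\Q$ and by hand.

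\begin{theorem}\label{main}
Let $S$ be the blow up of $\PP^2_\C$ in $11$ general points. There are ten
distinct points on $S$ whose blow up $X$ is embedded in $\PP^4$, with $d=12$
and $\pi=13$, by
\[
H\equiv 15L-\sum_{i=1}^{3}5E_i-\sum_{i=4}^{11}4E_i-\sum_{i=12}^{21}E_i .
\]
The surface $X$ contains three plane quintics and exactly ten exceptional
lines. These surfaces are dense in a generically smooth component of the
Hilbert scheme, which has dimension $38$ and is rational over $\Q$.
\end{theorem}

Here $L$ is the class of a line and the $E_i$ are the exceptional classes.
Since $\chi(\cO_X(H))=1$, five sections are expected to impose $5\cdot4=20$
conditions on the $21$ points. The theorem says that the last ten points alone
can meet these conditions. Le Barz's formula allows at most eight exceptional
lines when there are finitely many $6$-secant lines, see \cite[\S3.2]{abo}.
Our surfaces escape this bound, because the plane of each quintic contains a
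pencil of $6$-secants.

We also determine the parameter space which was searched at random in
\cite{as}.

\begin{theorem}\label{second}
The component of the Hilbert scheme constructed in \cite{as} is rational
over $\Q$.
\end{theorem}

So surfaces defined over $\Q$ are Zariski dense in both components. We do not
settle whether a smooth rational surface in $\PP^4$ can have degree greater
than $12$.

The shape of our monad is taken from \cite{as}. The idea of fixing its linear
parts and solving for the quadratic parts is due to Abo and Ranestad. Their
constructions assume that the multiplication from $\HH^1\sI_X(3)$ to
$\HH^1\sI_X(4)$ is general. We go to the other extreme and let two independent
linear forms act as zero. This distinguishes our component from theirs. It
also provides enough free parameters for a Bertini argument. Residual pencils
of plane curves are a standard tool, see for example \cite{pr}. We recall
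further computer-found examples with these invariants in the Macaulay2 package
\texttt{NongeneralTypeSurfacesInP4} of Abo, Ranestad and Schreyer, which we
have not been able to consult.

\section{The exterior algebra method}

\subsection{Beilinson monads}\label{beil}

Let $V$ be a five-dimensional complex vector space, let $\PP^4=\PP(V)$ be the
space of lines in $V$, and put $Q=(V\otimes\cO)/\cO(-1)$. We identify subspaces
of $V$ with their projectivizations and write exterior products by
juxtaposition. Since $\Omega^i(i+1)\simeq\Lambda^{4-i}Q$, the monad of
\cite{as}, twisted by $\cO(1)$, reads
\begin{equation}\label{monad}
M\otimes Q\stackrel{A}{\longrightarrow}2\Lambda^2Q\oplus2\Lambda^3Q
\stackrel{B}{\longrightarrow}3\Lambda^4Q,\qquad \dim M=4 .
\end{equation}
The maps have linear parts $A_1,B_1$ with entries in $V$, and quadratic parts
$A_2,B_2$ with entries in $\Lambda^2V$.

Write the homology as $\sI(5)$. We use the following standard facts
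\cite{bei,efs}. The groups
\[
\HH^2\sI(1)=M,\quad \HH^2\sI(2),\quad \HH^1\sI(3),\quad \HH^1\sI(4)
\]
have dimensions $4,2,2,3$, and all other $\HH^i\sI(j)$ with $0\le j\le4$
vanish. The matrices $A_1,B_1$ describe multiplication by linear forms on
these groups. Finally, $\sI$ determines the monad up to isomorphism.

\subsection{A smoothness criterion}

Suppose that $BA=0$ and that $B$ is surjective. Then $\sE=\ker B$ has rank
$17$. Let $\widetilde X$ be the subscheme $\{(x,\xi):A_x\xi=0\}$ of the
$19$-fold $\PP(M\otimes Q)$. It is the zero scheme of a section of a twist of
$\sE$.

\begin{lemma}\label{crit}
If $\widetilde X$ is smooth of dimension $2$ and $\dim\ker A_x\le1$ for all $x$,
then \eqref{monad} has homology $\sI_X(5)$ for a smooth irreducible surface $X$
with
\[
d=12,\quad \pi=13,\quad p_g=q=0,\quad HK=12,\quad K^2=-12 .
\]
\end{lemma}

\begin{proof}
The scheme $\widetilde X$ maps isomorphically onto the degeneracy scheme $X$ of
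$A:M\otimes Q\to\sE$. By Hilbert--Burch the cokernel is $\sI_X(5)$. The
cohomology listed above shows that $X$ is connected with $p_g=q=0$,
$\chi(\cO_X(1))=1$ and $\chi(\cO_X(2))=13$. Now apply Riemann--Roch and the
double point formula $d^2-10d-5HK-2K^2+12\chi(\cO_X)=0$.
\end{proof}

Our sections will depend on parameters. Call a zero \emph{regular} if the
derivative with respect to the point and the parameters together is surjective.
By generic smoothness, the zero scheme for general parameters is smooth of the
expected dimension at its regular points.

\section{Construction}

The proof of Theorem \ref{main} has five steps:
\begin{itemize}
\item[(1)] Write down complexes \eqref{monad} depending on $15$ parameters.
\item[(2)] Find the ten lines.
\item[(3)] Verify the hypotheses of Lemma \ref{crit}.
\item[(4)] Identify the surface and its hyperplane class.
\item[(5)] Study its deformations.
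\end{itemize}
Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and
$n\in\{1,2,3\}$ is a free index.

\subsection{Analysis of the monad}

Let $V$ be generated by $q_1,q_2,q_3,r_1,r_2,r_3$ with the single relation
\[
q_1+q_2+q_3=r_1+r_2+r_3=:o .
\]
Consider the planes
\[
\Pi_0=\spn{q_1,q_2,q_3},\qquad \Pi_i=\spn{q_i,r_j,r_k},\qquad
R=\spn{r_1,r_2,r_3},
\]
and put $\omega_0=q_1q_2q_3$, $\omega_i=q_ir_jr_k$. We have
$\Pi_i\cap\Pi_j=r_k$, $\Pi_i\cap\Pi_0=q_i$ and $R\cap\Pi_0=o$. If we write
$x=\sum x_iq_i+\sum y_ir_i$, then the hyperplane $\Pi_k+R$ is given by
$x_i=x_j$. For $x\in\Pi_0$ we always take $y_i=0$.

Let $M$ be the kernel of the sum map $\Pi_1\oplus\Pi_2\oplus\Pi_3\to V$. An
element $a\in M$ has components
\[
v_i(a)=a_0q_i+a_{ij}r_j+a_{ik}r_k,\qquad\text{where } a_{ik}+a_{jk}=-a_0 .
\]
The map $v_k:M\to\Pi_k$ is surjective. Its kernel is spanned by the element
$a^k$ with $v_i(a^k)=r_k=-v_j(a^k)$. The three $a^k$ are a basis of $\{a_0=0\}$.

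The parameters are $m=\sum m_ir_i\in R$ and $\mu_1,\mu_2,\mu_3\in M^*$. Put
\[
h_i=m_k-m_j,\qquad \eps_i=h_ir_jr_k-q_im,\qquad
\alpha_i(a)=a_0\eps_i+q_i\bigl(\mu_k(a)q_j+\mu_j(a)q_k\bigr).
\]
Since $\sum h_ir_jr_k=om$, we have $\sum\eps_i=\sum\alpha_i=0$. We represent
sections of $2\Lambda^2Q$ and $2\Lambda^3Q$ by triples $(w_i)$ and $(\theta_i)$
with sum zero, and define
\[
\boxed{\ A(a\otimes\eta)=\bigl(v_i(a)\eta\,;\ \alpha_i(a)\eta\bigr)_i,\qquad
B(w;\theta)=\bigl(q_i\theta_i-h_ir_jr_kw_i\bigr)_i .\ }
\]
This is a complex, since $q_i\alpha_i(a)=a_0h_i\omega_i=h_ir_jr_kv_i(a)$.

From now on the parameters are general. In particular $h_i\ne0$, all minors of
the matrix $\mu_{in}=\mu_i(a^n)$ are nonzero, and each of its columns has
distinct entries.

For $\xi\in M\otimes Q_x$ write $A_x\xi=(w(\xi);\theta(\xi))$. Let
$\xi_0,\eta_i\in Q_x$ be the contractions of $\xi$ with $a_0,\mu_i$. Put
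\[
\sF_x=\ker(A_1)_x,\qquad \sG_x=\ker(B_1)_x,\qquad
\gamma_n=a^n\otimes r_n,\qquad
\Gamma_x=\spn{\gamma_1,\gamma_2,\gamma_3}\subset\sF_x .
\]
Then $\ker A_x$ is the kernel of $\theta:\sF_x\to\sG_x$. Multiplying
$w_i(\xi)=0$ by $r_jr_k$ gives
\begin{equation}\label{trans}
\omega_i\xi_0x=0\qquad(\xi\in\sF_x,\ i=1,2,3).
\end{equation}
For $x\in\Pi_i$ let $\kappa_i(w)$ be the image of $w_i$ in
$\Lambda^2(V/\Pi_i)\simeq\C$. This functional kills the image of $A_1$.

\begin{lemma}\label{lin}
\begin{itemize}
\item[(a)] $B$ is surjective, and $\operatorname{coker}B_1=\bigoplus\C_{q_i}$.
\item[(b)] $\dim\sF_x=4+\#\{i\ge1:x\in\Pi_i\}$, and the $\kappa_i$ with
$x\in\Pi_i$ are a basis of the dual of $\operatorname{coker}(A_1)_x$. For
$x=r_n$ we have $\sF_x=a^n\otimes Q_x+\Gamma_x$.
\item[(c)] If $x\in\Pi_i\setminus\{r_j,r_k\}$ and
$\xi\in\sF_x\setminus\Gamma_x$, then $\kappa_i$ does not kill the derivative of
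$w(\xi)$ with respect to $x$.
\item[(d)] If $x\notin R$, $\xi\in\sF_x$ and $\xi_0=0$, then $\xi\in\Gamma_x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A row $(t_i)\neq0$ kills $(B_1)_x$ if and only if the three $t_iq_i$ agree
in $Q_x$. Then only one $t_i$ is nonzero, and $x=q_i$. Near $q_1$, every
$\theta_1$ extends to a triple with $q_2\theta_2=q_3\theta_3=0$, and the products
$q_1\theta_1$ generate the maximal ideal. This gives the cokernel. At $q_i$ the
$i$th row of $B$ is a nonzero multiple of $\kappa_i$, so $B$ is surjective.

(b), (c) The map $\bigoplus_{i=1}^3S^2\Pi_i\to S^2V$ is surjective, because its
image contains $R\cdot V$ and the $q_i^2$. So its kernel is three-dimensional,
and corresponds to the $\gamma_n$. Let
$\xi_i=(v_i\otimes1)\xi\in\Pi_i\otimes Q_x$. For $x\notin\Pi_i$, the equation
$w_i=0$ says that $\xi_i$ comes from a unique symmetric tensor
$s_i\in S^2\Pi_i$. Off the three planes, $\sF_x$ is therefore the space of
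triples with $\sum s_i\in\C x^2$, which has dimension $4$.

If $x$ lies on $\Pi_1$ only, then $w_1=0$ says that $\xi_1=s_1+x\otimes\zeta$
with $s_1\in S^2\Pi_1$. The map $\sF_x\to V/\Pi_1$, $\xi\mapsto\zeta$, is
surjective, because $x\otimes\zeta+\zeta\otimes x$ lies in $\sum S^2\Pi_i$. If
$\zeta\in\Pi_1$, we can change $s_1$ so that $\zeta=0$ and $\sum s_i=0$. So the
kernel is $\Gamma_x$. The derivative in (c), in the direction $x'$, is
$-x'\zeta$ modulo $\Pi_1$. This proves (c).

Now let $\xi=\sum a^n\otimes\zeta_n$. Then $w(\xi)=0$ means
\begin{equation}\label{zero}
r_1\zeta_1=r_2\zeta_2=r_3\zeta_3\quad\text{in }\Lambda^2Q_x .
\end{equation}
For $x\notin R$ the common value is divisible by three independent vectors, so
it is zero. This proves (d). For $x=r_1$, the equations $w_2=w_3=0$ force
$\xi_0\in(\Pi_2/r_1)\cap(\Pi_3/r_1)=0$. Then \eqref{zero} gives the rest of (b).
\end{proof}

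\begin{lemma}\label{hyp}
If a linear form $\psi$ vanishes on none of the planes $R,\Pi_1,\Pi_2,\Pi_3$,
then the forms $\psi\circ v_i$ span a two-dimensional subspace of $M^*$.
\end{lemma}

\begin{proof}
They are nonzero and have sum zero. If they were proportional, each would kill
all the $a^n$, and $\psi$ would vanish on $R$.
\end{proof}

For $a\in\PP(M)\setminus\{a^1,a^2,a^3\}$, the $v_i(a)$ span a line $\ell_a$
with Pl\"ucker vector $u(a)=v_1(a)v_2(a)$. Trivialize $\Lambda^5V$ by
$q_1q_2r_1r_2r_3$. For $a_0=1$, the $r_i$ are a basis of $V/\ell_a$, in which
$q_i=-a_{ij}r_j-a_{ik}r_k$. Expanding in this basis gives
\begin{align*}
-\omega_0u(a)&=D:=a_{ij}a_{ik}-a_{ji}a_{ik}-a_{ki}a_{ij},\\
-q_i\eps_ku(a)&=\Phi_i:=m_ia_{ij}a_{ik}-m_ja_{ji}a_{ik}-m_ka_{ki}a_{ij}.
\end{align*}
Here $D$ does not depend on $i$: the product $a_0D$ is the determinant of the
matrix $(a_{in})$ with zero diagonal.

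\begin{lemma}\label{span}
Let $u\in\Lambda^2V$ satisfy $\omega_0u=\dots=\omega_3u=0$. If $q_i\eps_ku=0$
for all $i$ and all $m$, then $u=0$.
\end{lemma}

\begin{proof}
Put $a_0=1$ and $(a_{21},a_{32},a_{13})=(s_1,s_2,s_3)$. Up to sign, the
coefficients of the $m_n$ in the $\Phi_i$ include the six polynomials $s_is_j$
and $(1+s_i)(1+s_j)$. Together with $D=s_1s_2s_3-\prod(1+s_i)$, they are linearly
independent. The independent vectors $\omega_1,\omega_2,\omega_3$ pair to zero
with every $u(a)$. So the $3$-vectors in the statement span the ten-dimensional
space $\Lambda^3V$.
\end{proof}

\subsection{The ten lines}

We record two consequences of the definition of $\theta$. First,
\begin{equation}\label{elem}
\lambda^{(i)}(\theta):=q_i\theta_kx\quad\text{satisfies}\quad
\lambda^{(i)}(\theta(\xi))=q_i\eps_k\xi_0x-\omega_0\eta_ix .
\end{equation}
Second, if $x\in\Pi_0$ and $\xi_0=0$, then $\theta(\xi)=0$ is equivalent to
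\begin{equation}\label{plane}
x_1\eta_1\equiv x_2\eta_2\equiv x_3\eta_3\pmod{\Pi_0}.
\end{equation}
Put $p_n=\sum_iq_i/\mu_{in}$ and $\ell_n=\spn{r_n,p_n}$. These three lines are
disjoint. The points of $\ell_n$ other than $r_n$ have distinct $x_i$, so they
lie on none of $R,\Pi_1,\Pi_2,\Pi_3$.

\begin{lemma}\label{gamma}
The points $(x,\xi)\in\widetilde X$ with $\xi\in\Gamma_x$ are the points
$(x,\gamma_n)$ with $x\in\ell_n\setminus r_n$, and one point over each $q_i$. The
six of them over $\Pi_0$ are reduced solutions of $\theta(\sum c_n\gamma_n)=0$
on $\Pi_0\times\PP^2$.
\end{lemma}

\begin{proof}
For $\xi=\sum c_n\gamma_n$ we have $\eta_i=\sum_n\mu_{in}c_nr_n$. Let
$x\in\Pi_0$. If $x=q_i$, then \eqref{plane} gives $c_n=1/\mu_{in}$ up to scale.
Otherwise \eqref{plane} makes the $\eta_i$, and hence the $c_nr_n$, proportional
modulo $\Pi_0$. Then only one $c_n$ is nonzero, and $x=p_n$. So these four
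bilinear equations have six solutions. As six is their B\'ezout number, all
solutions are reduced.

For $x\notin\Pi_0$, \eqref{elem} gives $c_n\omega_0r_nx=0$ for all $n$. So
$\xi=\gamma_n$ for some $n$, and $\spn{x,r_n}$ meets $\Pi_0$. The equation
depends only on this line, which must therefore be $\ell_n$.
\end{proof}

Call $(a,\ell)$, with $a\in\PP(M)$ and $\ell$ a line, a \emph{special pair} if all
$v_i(a)$ and $\alpha_i(a)$ vanish modulo $\ell$. A tensor $a\otimes\zeta$ lies in
$\ker A_x$ if and only if $(a,\spn{x,\zeta})$ is special.

\begin{proposition}\label{ten}
There are exactly ten special pairs: the three $(a^n,\ell_n)$, and seven pairs
$(a,\ell_a)$ with $a_0D\neq0$. The ten points $a\in\PP(M)$ lie on no quadric.
\end{proposition}

\begin{proof}
Lemma \ref{gamma} covers $a=a^n$. In all other cases $\ell=\ell_a$.

Suppose $D(a)=0$. Then $\ell_a$ meets $\Pi_0$ in one point $p$. As in
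\eqref{plane}, being special imposes two independent conditions on
$\mu(a)=(\mu_i(a))_i$, or one if $p$ is some $q_i$. If $a_0\ne0$, it also imposes
$\Phi_i(a)=0$ for all $i$, which is a nontrivial condition on $m$ by Lemma
\ref{span}. The three cases
\[
a_0=0\ \ (\text{so }p=o),\qquad a_0\ne0,\ p\in\{q_1,q_2,q_3\},\qquad
a_0\neq0,\ p\notin\{q_1,q_2,q_3\}
\]
have dimensions $1,1,2$ and impose at least $2,2,3$ conditions. So none of them
occurs.

If $D(a)\neq0$, the $q_i$ are a basis of $V/\ell_a$, and the pair is special if
and only if
\begin{equation}\label{seven}
\mu_i(a)=a_0\Phi_i/D\qquad(i=1,2,3).
\end{equation}
These three conditions exclude the plane $a_0=0$. To count the solutions,
consider the following equations on $\PP(M)\times\PP^2$, where $\PP^2$ has
coordinates $z_0,\dots,z_3$ with $z_1+z_2+z_3=0$:
\begin{equation}\label{bil}
h_ia_0z_0+a_{ij}z_j+a_{ik}z_k=0,\qquad
(\mu_i(a)-m_ka_0)z_0=a_{ik}z_k .
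\end{equation}
The first three have sum zero. So we have five bilinear equations, with B\'ezout
number $10$. Put $l_k=h_ja_{ij}+h_ia_{ji}$, so that $\Phi_i=m_kD+a_{ik}l_k$.
Where $a_0D\ne0$, the first group has the unique solution $z_k/z_0=a_0l_k/D$,
and the second group becomes \eqref{seven}.

For $z_0=1$, the first group says that the linear form $\psi$ with
$\psi(q_i)=h_i$ and $\psi(r_i)=z_i$ kills all $v_i(a)$. By Lemma \ref{hyp} its
solutions form a line over each $(z_1,z_2,z_3)\ne0$, and a plane over $0$. So
these two equations define an irreducible threefold. On it the second group
cuts out finitely many reduced points, all with $a_0D\ne0$, by Bertini's theorem.

For $z_0=0$, the equations say that $a_{in}z_n=0$ for all $i\ne n$. The solutions
are the three points $a=a^n$, $z_n=0$. At $a^1$, with $a_{21}=z_2=1$, the
linearized equations are
\[
a_{12}=a_{13}=-\mu_{11}z_0,\qquad
z_1=-a_0-a_{13}=\mu_{21}z_0,\qquad -a_0-a_{12}=\mu_{31}z_0 .
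\]
They have only the zero solution, since $\mu_{21}\ne\mu_{31}$. So these three
points are reduced, and \eqref{seven} has seven solutions.

Finally, the ten points $a$ are the degeneracy locus of the $5\times3$ matrix of
linear forms on $\PP(M)$ given by \eqref{bil}. By the Eagon--Northcott complex
the degeneracy scheme has length $10$, so it is reduced, and its saturated
ideal is generated by cubics.
\end{proof}

For $a_0D\ne0$, let $q_i^*$ be the basis of $(V/\ell_a)^*$ dual to the $q_i$. The
numbers $q_i^*(r_n)$ are nonzero for general $a$. The solutions $(a,m,\mu)$ of
\eqref{seven} form an irreducible variety of dimension $15$, with coordinates
$a,m,\mu_{in}$. A proper closed subset of it cannot dominate the parameter space.
Hence
\begin{equation}\label{det}
\det\bigl(\mu_{in}q_i^*(r_n)\bigr)\neq0\quad\text{for each of the seven pairs.}
\end{equation}

\subsection{Smoothness}

Let $x\notin\{q_1,q_2,q_3\}$, so that $\dim\sG_x=5$. Every $\lambda\in\sG_x^*$ has
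the form $\lambda(\theta)=\sum\lambda_i\theta_ix$. The triple
$(\lambda_i)\in Q_x^3$ is determined up to adding a common vector and adding
multiples of $q_i$ to $\lambda_i$. Define linear forms
\[
\varphi_i(\eta)=(\lambda_j-\lambda_k)q_jq_k\eta x .
\]
They satisfy
\begin{equation}\label{phi}
\varphi_i(x)=\varphi_i(q_j)=\varphi_i(q_k)=0,\qquad
\textstyle\sum\varphi_i(q_i)=0,
\end{equation}
and
\[
\lambda(\theta(\xi))=\textstyle\sum\lambda_i\eps_i\xi_0x+\sum\varphi_i(\eta_i).
\]
For $x\notin\Pi_0$, the map $\lambda\mapsto\varphi=(\varphi_i)$ is an isomorphism
onto the five-dimensional space defined by \eqref{phi}. Indeed, $\varphi=0$ gives
$\lambda_j-\lambda_k=s_jq_j-s_kq_k$ for suitable scalars $s_i$, so that
$\lambda=0$. The triples vanishing on $\Pi_0$ correspond to the combinations of
the $\lambda^{(i)}$.

\begin{lemma}\label{key}
Let $(x,\xi)\in\widetilde X$, with $\xi\notin\Gamma_x$ and $x$ different from all
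$q_n,r_n$. If $\lambda\in\sG_x^*$ kills $\theta(\Gamma_x)$ and the derivatives of
$\theta(\xi)$ with respect to $m$ and $\mu$, then $\lambda=0$.
\end{lemma}

\begin{proof}
Suppose $\lambda\neq0$. Let $\rho$ be the rank of the tensor $\xi$. Thus
$\xi\in M'\otimes(\Theta/x)$, with $\dim M'=\rho$ and $\dim\Theta=\rho+1$. At
least two of the $\xi_i$ come from symmetric tensors, so $v_i(M')\subset\Theta$
for all $i$. The hypotheses on $\mu$ and on $\Gamma_x$ say that
\begin{equation}\label{cond}
\varphi_i|_\Theta=0,\qquad
\textstyle\sum_i\mu_{in}\varphi_i(r_n)=0\quad(n=1,2,3).
\end{equation}

\emph{Case 1: $\rho=1$.} Then $\Theta$ is one of the seven lines, and
$\varphi_i$ is a multiple of $q_i^*$. By \eqref{det} and \eqref{cond} we get
$\varphi=0$. Since $x\notin\Pi_0$, this is a contradiction.

\emph{Case 2: $\rho\ge2$ and $\varphi=0$.} Then $x\in\Pi_0$, and
$\varphi_i(\eta)=\pm x_i(\lambda_j-\lambda_k)\omega_0\eta$. At least two $x_i$ are
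nonzero, so we may take all $\lambda_i$ in $\Pi_0/x$. Such functionals form a
space of dimension $6-2-3=1$. So all $\lambda^{(i)}$ are multiples of $\lambda$,
and they kill the derivatives with respect to $m$. By \eqref{trans} and Lemma
\ref{span}, $\xi_0=0$. Lemma \ref{lin}(d) then gives $x=o$. By \eqref{zero} we
have $\Theta\subset R$, and $R/o$ injects into $V/\Pi_0$. So \eqref{plane} gives
$\eta_1=\eta_2=\eta_3$. Hence $\rho=1$, a contradiction.

\emph{Case 3: $\rho\ge3$ and $\varphi\ne0$.} Then $\Theta$ is a hyperplane, equal
to the kernel of each nonzero $\varphi_i$. By \eqref{phi} it contains $\Pi_0$,
and so it contains none of $R,\Pi_1,\Pi_2,\Pi_3$. Lemma \ref{hyp} gives
$\rho\le2$, a contradiction.

\emph{Case 4: $\rho=2$ and $\varphi\neq0$.} If $M'$ contained two of the $a^n$,
then \eqref{zero} would give $\xi\in\Gamma_x$. So we may assume that $v_2$ and
$v_3$ are injective on $M'$. Then
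\[
\Theta=\spn{r_1,u_2,u_3},\qquad u_2\in\spn{q_2,r_3},\quad u_3\in\spn{q_3,r_2}.
\]
Put $b_i=\varphi_i(r_2)$ and $c_i=\varphi_i(r_3)$. Then
$\varphi_i(q_i)=b_i+c_i$, so $b$ and $c$ determine $\varphi$.

If the point $u_2$ is not $q_2$, then $c_1=c_3=0$, and \eqref{cond} gives $c=0$.
Likewise $u_3\ne q_3$ implies $b=0$. If $u_2\neq q_2$ and $u_3=q_3$, then
$b_3=0$ and $b_1+b_2=0=\mu_{12}b_1+\mu_{22}b_2$, so again $b=0$. The case
$u_2=q_2$, $u_3\ne q_3$ is symmetric.

There remains $\Theta=\spn{r_1,q_2,q_3}$. Here all $\varphi_i$ vanish on $\Pi_0$,
and $b=-c$. It suffices to show that $\varphi_1=0$, for then \eqref{cond} with
$n=2,3$ gives $c=0$. If $x\in\Pi_0$, then $x\in\spn{q_2,q_3}$ and $\varphi_1=0$ by
definition.

Otherwise write $\lambda=\sum e_i\lambda^{(i)}$ and put
$u=\xi_0x\in\Lambda^2\Theta$. We have $M'=\{a_{23}=a_{32}=0\}$. The form $a_0$ does
not vanish identically on $M'$, so $u\neq0$. Clearly $\omega_0u=0$. By
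\eqref{trans}, $u$ is divisible by $q_1-r_2-r_3$, which spans $\Pi_1\cap\Theta$.
So $u$ is a linear combination of the $u(a)$ with $a\in M'$. As $\Phi_2$ and
$\Phi_3$ vanish on $M'$, both $\lambda^{(2)}$ and $\lambda^{(3)}$ kill the
derivatives with respect to $m$. By Lemma \ref{span}, $\lambda^{(1)}$ does not.
Hence $e_1=0$, that is, $\varphi_1=0$.
\end{proof}

\begin{proposition}\label{smooth}
For general parameters, the hypotheses of Lemma \ref{crit} hold.
\end{proposition}

\begin{proof}
\emph{Step 1: the points $q_n$ and $p_n$.} Let $x$ be one of these points. We claim
that every $\xi\in\sF_x$ with $q_i\eps_k\xi_0x=0$ for all $i$ lies in $\Gamma_x$.
For $x=p_n$, the space $\sF_x/\Gamma_x$ is one-dimensional and independent of
$m$. So the claim follows from Lemmas \ref{lin}(d) and \ref{span}. For $x=q_1$,
note that $q_i\eps_j\xi_0x=-q_i\eps_k\xi_0x$ by \eqref{trans}. Thus
$h_1\omega_1\xi_0q_2=h_1\omega_1\xi_0q_3=0$, which means $\xi_0\in\Pi_1$. Now
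\eqref{trans} gives $\xi_0\in\spn{q_1,r_2}\cap\spn{q_1,r_3}$. So $\xi_0=0$ in
$Q_x$, and Lemma \ref{lin}(d) applies.

By \eqref{elem} and the claim, $\ker A_x\subset\Gamma_x$. So this kernel is
one-dimensional by Lemma \ref{gamma}. Let $(x',\xi')$ be a tangent vector to
$\widetilde X$ over $x$, with $x'\in\Pi_0$. As $w(\gamma_n)$ vanishes identically,
$\xi'\in\sF_x$. By \eqref{elem} and the claim, $\xi'\in\Gamma_x$. So the tangent
vector is zero, by the reducedness in Lemma \ref{gamma}. Hence the tangent space
of $\widetilde X$ has dimension at most $2$, and $\widetilde X$ is a smooth
surface at this point.

\emph{Step 2: all other points are regular.} Take a functional on $\sE_x$ which
kills all derivatives of $A\xi$, and let $\lambda$ be its restriction to $\sG_x$.
If $\lambda=0$, the functional is a combination of the $\kappa_i$, by Lemma
\ref{lin}(b). So Lemmas \ref{key} and \ref{lin}(c) prove regularity when
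$\xi\notin\Gamma_x$ and $x$ is not one of the $r_n$. Up to renumbering, two cases
remain.

Let $\xi=\gamma_1$ and $x\in\ell_1\setminus\{r_1,p_1\}$. The $\varphi_i$ vanish at
$p_1$, hence on $\Pi_0$, so $\lambda=\sum e_i\lambda^{(i)}$. By \eqref{elem},
\[
\lambda(\theta(\gamma_n))=-\bigl(\textstyle\sum_ie_i\mu_{in}\bigr)\,\omega_0r_nx .
\]
This vanishes for $n=2,3$, and for $n=1$ its derivative in $x$ vanishes. So $e=0$.
No $\kappa_i$ occurs at $x$, so the point is regular.

Let $x=r_1$. Then $\xi=a^1\otimes\zeta+c_2\gamma_2+c_3\gamma_3$, and \eqref{elem}
gives $c_2=c_3=0$. By Proposition \ref{ten}, $\ker A_x$ is spanned by
$a^1\otimes p_1$. So the cokernel of $A_x$ in $\sE_x$ is two-dimensional, dual to
$\spn{\kappa_2,\kappa_3}$. On the derivative in the direction $x'$, these two
functionals take the values $\mp x'p_1$ modulo $\Pi_2$ and modulo $\Pi_3$. Taking
$x'$ in $\Pi_3$ and in $\Pi_2$ shows that no nonzero combination vanishes for all
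$x'$.

Thus $\widetilde X$ is a smooth surface.

\emph{Step 3: the kernel on the three planes.} On
$\Pi^\circ=\Pi_i\setminus\{q_i,r_j,r_k\}$, the map $\theta:\sF\to\sG$ is a map of
bundles of rank $5$. By Lemmas \ref{gamma} and \ref{key}, all its zeros on
$\PP(\sF|_{\Pi^\circ})$ are regular. So they form a smooth curve, which maps
properly onto $\{\det\theta=0\}$. If $\dim\ker A_x\ge2$, the fibre over $x$ is a
connected component of that curve. Then $x$ is an isolated zero of $\det\theta$ on
the surface $\Pi^\circ$, which is impossible.

\emph{Step 4: the kernel elsewhere.} Here $\Gamma_x$ is a hyperplane in $\sF_x$. So
by Lemma \ref{gamma} we need only consider $x\in\ell_1\setminus\{r_1,p_1\}$. The
$x_i$ are distinct, so we can solve $x=\sum x_iv_i(a)$ with $a_0=1$.

The line $\ell_a$ misses $\Pi_0$. Otherwise it would lie in $\Pi_0+r_1$, and so in
the plane $\spn{r_1,q_2,q_3}$, which does not contain $x$. Let $\zeta$ span
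$\ell_a/x$. A second kernel vector would give
\[
\theta(a\otimes\zeta+c_2\gamma_2+c_3\gamma_3)=0 .
\]
Fix $m$, $\mu(a^1)$, $x$ and $c=(c_2,c_3)$. The functionals $\lambda^{(i)}$ determine
$\mu(a)$ in terms of $\mu(a^2),\mu(a^3)$, which is three conditions. The
functionals with $\varphi_i=b_iq_i^*$, $\sum b_i=0$, do not involve $\mu(a)$. For
$c\ne0$ they impose a fourth condition, because $r_2,r_3\notin\ell_a$. The pairs
$(x,c)$ depend on one parameter if $c=0$, and on three otherwise. So for general
$\mu$ there is no solution.
\end{proof}

\subsection{Adjunction process}

Let $X$ be the smooth surface just obtained.

\begin{proposition}\label{lines}
The exceptional lines of $X$ are the ten lines of Proposition \ref{ten}, and $X$ is
rational.
\end{proposition}

\begin{proof}
The kernel of $A|_X$ is $\det N_X^*(5)=\cO_X(-K)$. On a line $\ell$ we have
$Q|_\ell=T_\ell(-1)\oplus3\cO_\ell$, with $T_\ell(-1)=\cO_\ell(1)$. So a line
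$\ell\subset X$ has $K\ell=-1$ if and only if the kernel along $\ell$ is
$a\otimes T_\ell(-1)$ for some $a$. This says that $(a,\ell)$ is special.

Suppose that $X$ has nonnegative Kodaira dimension. Since $K^2=-12$, it arises from
its minimal model by at least $12$ blow ups. Then $HK=12$ forces $12$ exceptional
lines, a contradiction. As $q=0$, the surface is rational.
\end{proof}

The functional $\kappa_i$ induces a map $\sI_X(5)\to\cO_{\Pi_i}$. By Lemma
\ref{lin}(a) its image is the ideal of $q_i$. This image and the ideal of
$X\cap\Pi_i$ in $\Pi_i$, twisted by $5$, are both the torsion-free quotient of
$\sI_X(5)|_{\Pi_i}$. So the ideal of $X\cap\Pi_i$ is the ideal of $q_i$ times the
equation of a plane quintic $P_i$.

The hyperplanes through $\Pi_i$ therefore cut out a residual pencil
$F_i\equiv H-P_i$, whose base scheme is the reduced point $q_i$. Thus $F_i^2=1$,
$P_i^2=-1$ and $KP_i=11$. From $\Pi_i\cap\Pi_j=\Pi_i\cap\ell_k=r_k$ and
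$\Pi_k\cap\ell_k=\emptyset$ we obtain
\[
HF_i=7,\qquad KF_i=1,\qquad F_iF_j=3,\qquad F_i\ell_n=\delta_{in}.
\]
So $K+H-\sum(F_i+\ell_i)$ is orthogonal to $H$ and has square zero. By the Hodge
index theorem,
\begin{equation}\label{adj}
K+H\equiv C_1+C_2+C_3,\qquad C_i:=F_i+\ell_i .
\end{equation}
The $C_i$ are nef and big, so by \eqref{adj} they are orthogonal to the ten lines.
Hence these lines are disjoint. Let $\beta:X\to S$ be their contraction. On $S$ we
have
\[
K_S^2=-2,\qquad K_SC_i=0,\qquad C_i^2=2,\qquad C_iC_j=3 .
\]
The pencil $C_i$ has two base points on $S$, the images of $q_i$ and $\ell_i$. These
six points are distinct.

\begin{lemma}\label{nef}
The classes $f_i=K_S+C_i$ are nef.
\end{lemma}

\begin{proof}
They are effective by Riemann--Roch. So an irreducible curve $E$ with $f_1E<0$ is a
$(-1)$-curve with $C_1E=0$. There is at most one such curve. Indeed, two of them,
$E$ and $E'$, would be disjoint. Then $K_S-E-E'$ would be orthogonal to $C_1$ with
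square zero, hence numerically trivial. But it is the canonical class of a rational
surface.

Put $t=C_jE$ for $j\ne1$. The index theorem for $C_1$ and $C_j+tE$ gives
$2(2+t^2)\le9$, so $t\le1$. If $C_2E=C_3E=0$, then $\beta^*E$ is an eleventh
exceptional line by \eqref{adj}, which is impossible.

Permuting the indices preserves our irreducible family of monads. So if
$(C_2E,C_3E)=(1,0)$ occurred for general parameters, then $(0,1)$ would occur too,
and conversely. This contradicts uniqueness. By the same symmetry, if the lemma
fails, there are three $(-1)$-curves $G_1,G_2,G_3$ with $C_iG_n=1-\delta_{in}$.

Put $Z=\sum C_i$ and $Z'=f_i+f_j-G_i-G_j$. Then $Z^2=24$, $ZZ'=12$ and
$Z'^2=4+2G_iG_j$. The classes are not proportional, because $K_SZ=0$ and
$K_SZ'=-2$. So $Z'^2<6$, and $G_iG_j=0$.

Contract the $G_n$ to points $y_n$ on a surface $Y$. Then $K_Y^2=1$. The image of
$C_i$ is nef, with square $4$ and anticanonical degree $2$, so it equals $-2K_Y$.
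Thus $Y$ is a weak Del Pezzo surface of degree one. Its system $|-2K_Y|$ defines a
morphism $g$ of degree two onto a quadric cone \cite[Section 8.3]{dol}.

The images of the pencils $C_1$ and $C_2$ both pass through $y_3$. So both base
schemes contain the fibre $g^{-1}(g(y_3))$. This fibre is therefore finite, and has
length at least two. It contains neither $y_1$ nor $y_2$, because a general member
of the pencil $C_n$ is disjoint from $G_n$. Hence the two pencils have a common base
point on $S$, possibly on $G_3$. This is a contradiction.
\end{proof}

We have $f_i^2=0$, $K_Sf_i=-2$ and $f_if_j=1$. So $|f_1|$ and $|f_2|$ define a
birational morphism $S\to\PP^1\times\PP^1$. Write $f_3=f_1+f_2-\sum t_se_s$ in terms
of its exceptional classes. Then $\sum t_s=\sum t_s^2=2$, so two of the $t_s$ equal
$1$ and the others vanish. As $f_3$ is nef, these two blow ups can be performed
first. Thus $S$ is an iterated blow up of $\PP^2$ in $11$ points, with $f_i=L-E_i$.
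By \eqref{adj},
\[
H\equiv\beta^*(f_1+f_2+f_3-4K_S)-\sum\ell ,
\]
where $\ell$ runs over the ten lines. This is the class in Theorem \ref{main}.

\subsection{Deformations}

\begin{proposition}\label{def}
We have $\HH^1N_X=0$ and $\dim\HH^0N_X=38$. The Kodaira--Spencer map
$\HH^0N_X\to\HH^1T_S$ is surjective.
\end{proposition}

\begin{proof}
Let $\sP=T_{\PP^4}|_X+\beta^*T_S\subset T_{\PP^4}|_X(\sum\ell)$. There are exact
sequences
\[
0\to T_{\PP^4}|_X\to\sP\to\bigoplus_\ell T_\ell(\ell)\to0,\qquad
0\to\beta^*T_S\to\sP\to N_X\to0 .
\]
By the Euler sequence, $\dim\HH^0T_{\PP^4}|_X=24$ and
$\HH^1T_{\PP^4}|_X=M\otimes V$. We identify $\HH^0T_\ell(\ell)$ with the
two-dimensional subspace $\ell\subset V$. The connecting map of the first sequence
sends $u\in\ell$ to $a_\ell\otimes u$, where $a_\ell\in\HH^1\cO_X(H)=M$ is the
coboundary of a generator of $\HH^0\cO_\ell(H+\ell)$.

Choose $i$ with $P_i\ell=1$. The image of $a_\ell$ in
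$\HH^1\cO_{P_i}(1)=(\HH^0\cO_{P_i}(1))^*$ is evaluation at $P_i\cap\ell$. So
$a_\ell\ne0$. Linear forms vanishing on $\ell$ annihilate $a_\ell$, so all
$v_i(a_\ell)$ lie in $\ell$. This determines $a_\ell$ up to scale. Hence
$(a_\ell,\ell)$ is the special pair of Proposition \ref{ten}.

We claim that the connecting map is injective. Suppose $\sum a_\ell\otimes u_\ell=0$
with $u_\ell\in\ell$. The functional $a\otimes u\mapsto\omega_kv_i(a)u$ kills every
term except that of $\ell_k$. It shows that $u_{\ell_k}\in\C r_k$. So for all ten
lines we can write $u_\ell=s_\ell v_1(a_\ell)+s'_\ell v_2(a_\ell)$. Put
$\sigma=\sum s_\ell\, a_\ell\otimes a_\ell$ and
$\sigma'=\sum s'_\ell\, a_\ell\otimes a_\ell$. Then
\[
(1\otimes v_1)\sigma=-(1\otimes v_2)\sigma'\in M\otimes(\Pi_1\cap\Pi_2)
=M\otimes r_3 .
\]
Hence $\sigma\in S^2\spn{a^1,a^3}$ and $\sigma'\in S^2\spn{a^2,a^3}$. Comparing the
two sides shows that the mixed terms vanish. The ten squares $a_\ell\otimes a_\ell$
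are independent by Proposition \ref{ten}. So $u_\ell=0$ for the seven lines, and
then also for the other three.

Both spaces have dimension $20$, so the connecting map is bijective. Therefore
$\dim\HH^0\sP=24$ and $\HH^1\sP=0$. Since $\HH^2T_S=0$ and $\chi(T_S)=-14$, the
second sequence gives the assertions.
\end{proof}

\noindent\emph{Last step in the proof of Theorem \ref{main}.}
By Proposition \ref{def}, the Hilbert scheme is smooth of dimension $38$ at $X$, and
every small deformation of $S$ is induced by a deformation of $X$ in $\PP^4$. So the
blow up of $11$ general points occurs.

It remains to describe the component. Fix $A_1$ and $B_1$. Let $\Sigma$ be the space
of pairs $(A_2,B_2)$ with $B_2A_1+B_1A_2=0$, modulo the pairs $(UA_1,-B_1U)$, where
$U$ is a $2\times2$ matrix over $V$. There are $140$ unknowns and $120$ equations. At
$q_i$, the $i$th row of $B_2A_1+B_1A_2$ vanishes on the five-dimensional space
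$\sF_{q_i}$, whatever $A_2$ and $B_2$ are. This gives $15$ independent relations
among the equations. So
\[
\dim\Sigma\ge140-105-20=15 .
\]

Taking homology defines a rational map from $\PGL(V)\times\PP(\Sigma)$ to the
component. We claim that its general fibres are the orbits of the group
$\mathfrak S_3$ which permutes the indices. A surface determines its monad. The
monad determines the set of planes $\Pi_i$, as the images of the only three
generalized rows of $A_1$ of rank $3$. It also determines the set of points $q_i$,
by Lemma \ref{lin}(a). A projectivity preserving both sets lies in
$\mathfrak S_3$, because the six points $q_i,r_i$ form a projective frame. An
automorphism of $A_1$ or of $B_1$ preserves each of the three distinguished rows,
so it is scalar. This proves the claim.

It follows that $\dim\Sigma=15$, and that the component is birational to
$(\PGL(V)\times\PP(\Sigma))/\mathfrak S_3$. In particular, up to a projectivity,
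its general member has our linear parts $A_1,B_1$, and so contains three plane
quintics.

Everything is defined over $\Q$, and $\mathfrak S_3$ acts linearly on $V$ and on
$\Sigma$. The variety $\PGL(V)$ is equivariantly birational to a representation
which contains the permutation representation $\mathbb A^3$ as a summand. Vector
bundles descend along free quotients. So the quotient is birational to a
projectivized vector bundle over a vector bundle over an open subset of
$\mathbb A^3/\mathfrak S_3\simeq\mathbb A^3$. Hence it is rational over $\Q$.\qed

\section{The family of Abo and Schreyer}

We recall the construction in \cite[Section 3]{as}. For a basis $e_0,\dots,e_4$ of
$V$, put
\[
B_1=\begin{pmatrix}e_0&e_1\\e_1&e_2\\e_3&e_4\end{pmatrix}.
\]
This matrix has a dense orbit. The rows $y$ of two-forms with $yB_1=0$ form a
ten-dimensional space $T'$, with a basis given by the rows of the matrix $\varphi$
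of \cite{as}. A four-dimensional subspace $[c]\subset T'$ gives a complex
\begin{equation}\label{ascx}
0\to2V\stackrel{B_1}{\longrightarrow}3\Lambda^2V
\stackrel{c}{\longrightarrow}4\Lambda^4V\to0
\end{equation}
of Euler characteristic zero. Let $\overline{\mathbb M}\subset G(4,T')$ be the
determinantal scheme over $\Z$ on which the middle homology has dimension at least
two. Where this dimension is two, the homology supplies $B_2$, and $B$ determines
$A$.

Abo and Schreyer exhibit a point $[c_0]\in\overline{\mathbb M}(\F_5)$ which gives a
smooth rational surface. They compute that the tangent space of
$\overline{\mathbb M}_{\F_5}$ at $[c_0]$ has dimension $20$. Their component of the
Hilbert scheme has dimension $38$. It is swept out, under $\PGL(V)$, by the
component of $\overline{\mathbb M}$ through $[c_0]$. We take these facts from
\cite{as}.

For $b=(b_0:b_1:b_2)$, write $bB_1=(u_1,u_2)$ and put $\nu(b)=u_1u_2\,b\in T'$. In the
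basis above,
\[
\nu(b)=(b_2^3,\,-b_1b_2^2,\,-b_0b_2^2,\,b_1^2b_2,\,-b_0b_1b_2,\,b_0^2b_2,\,
b_1^3,\,b_0b_1^2,\,b_0^2b_1,\,b_0^3).
\]
So $\nu$ is the cubic Veronese embedding of $\PP^2$.

\begin{proposition}\label{ver}
Near $[c_0]$, the scheme $\overline{\mathbb M}$ coincides with the variety $\sV$ of
those $\PP^3\subset\PP(T')$ which meet the Veronese surface $\nu(\PP^2)$.
\end{proposition}

\begin{proof}
The pairs $(b,[c])$ with $\nu(b)\in[c]$ form a $G(3,9)$-bundle over $\PP^2_\Z$. A
general such $[c]$ meets the Veronese surface only once. So $\sV$ is integral, of
relative dimension $20$ over $\Z$.

The row $\nu(b)$ has the three-dimensional image $u_1u_2\Lambda^2V\subset\Lambda^4V$.
So for $[c]\in\sV$, the last map of \eqref{ascx} has corank at least two. Hence
$\sV\subset\overline{\mathbb M}$.

Take the matrix for $[c_0]$ printed in \cite[Section 3.2]{as}. Twice its third row
plus its fourth row is
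\[
(0,0,0,0,0,0,1,3,4,2)=\nu(3,1,0)\pmod 5 .
\]
So $[c_0]\in\sV$. The local ring of $\overline{\mathbb M}$ at $[c_0]$ has embedding
dimension at most $21$, and it surjects onto the local ring of $\sV$, which has
dimension $21$. So it is regular, and the surjection is an isomorphism.
\end{proof}

\noindent\emph{Proof of Theorem \ref{second}.}
Let $B_1$ vary. The row $bB_1$ identifies $\C^2$ with the subspace
$\ell=\spn{u_1,u_2}\subset V$. So the general triples $(B_1,b,[c])$, up to row and
column operations, are parametrized by three successive choices:
\begin{itemize}
\item[(1)] a subspace $\ell\in G(2,V)$;
\item[(2)] the row space of $B_1$, a three-dimensional subspace of $\Hom(\ell,V)$
which contains the inclusion;
\item[(3)] the three-dimensional subspace $[c]/\nu(b)$ of $T'/\nu(b)$.
\end{itemize}
Over a dense open set this is a tower of Grassmann bundles. It is rational over $\Q$,
of dimension $6+14+18=38$. By Proposition \ref{ver} it dominates the component, so
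the map is generically finite.

A general surface in the component determines $B$. The space of $y\in T'$ with
$yB_2=0$ contains $[c]$. It equals $[c]$, since otherwise we could move $[c]$ inside
it, keeping $\nu(b)\in[c]$, without changing the surface. So the surface determines
$B_1$, then $[c]$, and then $b$. The map is therefore birational.\qed

\end{document}
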